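\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Rainbow Trees in Subgraphs of Hypercubes with Given Average Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for large $k$, a properly edge-colored subgraph of a hypercube with average degree at least $k-1/100$ has a rainbow copy of each tree with $k$ edges. Crawford, Sankar, Schildkraut, and Spiro obtained this conclusion from minimum degree $k$ and asked whether average degree $k$ suffices. For trees with $o(k)$ leaves we lower the hypothesis to $k-1+o(1)$. Average degree $k-1$ is not enough for any $k$-edge tree.
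\end{abstract}

\section{Introduction}

The \emph{hypercube} $Q_n$ is the graph on $\{0,1\}^n$ joining strings at Hamming distance one. The position at which the two strings differ is the \emph{coordinate} of the edge. A subgraph of an edge-colored graph is \emph{rainbow} if no color appears on it twice. Write $\ex^*(Q_n,T)$ for the largest number of edges in a subgraph of $Q_n$ that has a proper edge-coloring with no rainbow $T$. Crawford, King, and Spiro proposed the following rainbow version of the Erd\H{o}s--S\'os conjecture.

\begin{conj}[\cite{cks}]\label{conj}
If $T$ is a tree with $k$ edges and $n\ge k$, then $\ex^*(Q_n,T)=(k-1)2^{n-1}$.
\end{conj}

For the lower bound, keep the edges in $k-1$ coordinates and color each edge by its coordinate. Crawford, Sankar, Schildkraut, and Spiro established the minimum degree form of the conjecture.

\begin{thm}[\cite{csss}]\label{thm:old}
A properly edge-colored subgraph of a hypercube with minimum degree at least $k$ has a rainbow copy of each tree with at most $k$ edges.
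\end{thm}

They asked whether average degree $k$ is enough, and posed the case of paths, open for all $k\ge5$, as \cite[Conjecture~4.3]{csss}. Applying Theorem~\ref{thm:old} to a subgraph of large minimum degree gives only the threshold $2k-2$. We answer their question, for all trees and in every dimension, when $k$ is large.

\begin{thm}\label{thm:main}
There is a constant $k_0$ such that, for $k\ge k_0$, a properly edge-colored subgraph of a hypercube with average degree at least $k-1/100$ has a rainbow copy of each tree with at most $k$ edges.
\end{thm}

For a large class of trees, which includes paths and all bounded-degree trees, we locate the threshold to within an additive $o(1)$.

\begin{thm}\label{thm:sparse}
For each $\varepsilon>0$ there are $\gamma>0$ and $k_0$ with the following property. Let $T$ be a tree with $k\ge k_0$ edges and at most $\gamma k^2$ paths of length four; this holds in particular if $T$ has at most $\gamma k$ leaves. Then a properly edge-colored subgraph of a hypercube with average degree at least $k-1+\varepsilon$ has a rainbow copy of $T$.
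\end{thm}

Thus, for $n\ge k\ge k_0$ and every $k$-edge tree $T$,
\[
(k-1)2^{n-1}\le \ex^*(Q_n,T)<(k-1/100)2^{n-1}.
\]
We do not prove Conjecture~\ref{conj} itself: an additive gap smaller than one remains in the average degree, and our argument needs $k$ to be large.

\subsection{Related Results and Historical Context}

Rainbow Tur\'an problems go back to Keevash, Mubayi, Sudakov, and Verstra\"ete \cite{kmsv}. Conjecture~\ref{conj} was verified in \cite{cks} for the paths with three and four edges, and for trees in which one vertex is adjacent to more than $3k/4$ leaves. For the coloring by coordinates, rainbow paths are geodesics, and Leader and Long \cite{ll} showed that average degree $k$ forces a geodesic of length $k$.

Theorem~\ref{thm:main} fails for general host graphs. Adding the antipodal matching to $Q_{k-1}$ in a new color gives a $k$-regular graph with no rainbow path of length $k$; see \cite{jr}. Positive results for other hosts include the almost spanning rainbow trees of Montgomery, Pokrovskiy, and Sudakov \cite{mps} in complete graphs, the asymptotic form of Schrijver's conjecture on regular graphs \cite{bfmpy}, and the proof of Andersen's conjecture for large complete graphs \cite{bmmp}.

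The uncolored Erd\H{o}s--S\'os conjecture was settled in 2026 by a permutation argument due to GPT-6 Astra; see the simplified proofs of Riordan and Scott \cite{rs} and Frederickson \cite{fred}. Kuang, Mubayi, and Wang \cite{kmw} gave a version which embeds the tree greedily along an ordering of the vertices and bounds the failures by rerooting the tree and rearranging blocks of the ordering. Our basic count is their rerooting argument, applied to an ordering of the colors and written in continuous time. For paths it is the pedestrian argument for the theorem of Graham and Kleitman \cite{gk}, of which self-avoiding variants appear in \cite{dmprt,lalo}. This count produces rainbow homomorphisms. Our contribution is to make them injective at a cost of less than one in the average degree.

\subsection{Paper Organization}
Section~\ref{sec:prelim} introduces the random embedding process and collects estimates about trees and closed walks. Section~\ref{sec:main} proves Theorem~\ref{thm:tech}, from which both results above follow. Section~\ref{sec:con} discusses the remaining gap.

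\section{Preliminaries}\label{sec:prelim}

Asymptotic notation refers to $k\to\infty$ and is uniform in the tree, the graph, and the dimension. Put $L:=\lceil\log^2k\rceil$. Fix a real $d\in[k-1,k]$ and a properly edge-colored subgraph $G$ of a hypercube with average degree at least $d$. We may assume that no proper nonempty subgraph of $G$ has average degree at least $d$.

Write $N:=|V(G)|$. A \emph{dart} is an edge with a direction, so $G$ has $D:=2e(G)$ darts. Let $P(v)$ be the set of colors at $v$. Distances between vertices of $G$ are Hamming distances. A probability is \emph{negligible} if it is $k^{-\omega(1)}$, and the measure of a set is \emph{negligible} if it is $k^{-\omega(1)}N$.

\begin{lem}\label{lem:min}
The graph $G$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each $X\subseteq V(G)$ meets at least $d|X|/2$ edges. In particular, $\delta(G)\ge(k-1)/2$.
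\item We have $D\le(k+1)N$, and $G$ has an orientation with all out-degrees at most $k$.
\item With $\theta_v:=d/\deg(v)$, we have
\[
\sum_{vw\in E(G)}\Big(\tfrac43(\theta_v\theta_w)^{3/2}+\tfrac13(\theta_v^3+\theta_w^3)\Big)\le1.96\,dN.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from minimality by deleting $X$. Deleting one edge shows that $D<dN+2\le(k+1)N$. Hence each nonempty subgraph has a vertex of degree at most $k$, and removing such vertices in turn gives (b).

For (c), apply (a) to the level sets of $\theta_v^2$ and integrate to get
\[
\sum_{vw\in E(G)}\max(\theta_v,\theta_w)^2\ge\frac d2\sum_v\theta_v^2=\frac12\sum_{vw\in E(G)}(\theta_v^3+\theta_w^3).
\]
So the sum in (c) is at most the sum over edges of $\frac43(\theta_v\theta_w)^{3/2}+\frac83\max(\theta_v,\theta_w)^2-\theta_v^3-\theta_w^3$. Write the two weights of an edge as $\theta$ and $s\theta$ with $0<s\le1$. As $\sqrt{\theta_v\theta_w}\le(\theta_v+\theta_w)/2$, its term is at most $\theta_v+\theta_w$ times
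\[
\frac{8\theta}{3(1+s)}-\frac{\theta^2(3-5s+3s^2)}3\le\frac{16}{3(1+s)^2(3-5s+3s^2)}.
\]
Now $(1+s)^2(3-5s+3s^2)=\frac83+3(s^2-\frac13)^2+s(1-s)^2\ge\frac83+0.06$, using the last term for $0.1\le s\le0.7$ and the middle term otherwise. The displayed bound is therefore below $1.96$. Finally, $\sum_{vw\in E(G)}(\theta_v+\theta_w)=dN$.
\end{proof}

\subsection{Proof Ideas}

We let each color \emph{ring} once, at a random time, and embed edges as their colors ring.

\begin{defn}[The greedy process]
Let $F$ be a tree with at least one edge, and order its edges so that each initial segment is connected. Map the first edge to a dart of $G$. The color of this dart rings at time $0$, and the other colors ring at independent uniform times in $(0,1)$. To embed the next edge $xy$, where $\phi(x)$ is already defined, wait until a color in $P(\phi(x))$ rings and use the edge of that color at $\phi(x)$. The waiting time is the \emph{gap} of $xy$, and it is \emph{located at} $x$. The process fails if it is still waiting at time $1$.

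A successful outcome is a \emph{trace} $(\phi,g)$, consisting of a rainbow homomorphism and its list of gaps. Its \emph{duration} $\tau$ is the sum of the gaps. Let $\pi_F$ be the measure on traces obtained by summing the law of the process over all $D$ initial darts, and put $\mu_F:=(1-\tau)\pi_F$.
\end{defn}

If the gap $g_i$ is located at $x_i$, then on the region $\tau<1$ the measure $\pi_F$ has density
\begin{equation}\label{eq:rho}
\rho(\phi,g)=\prod_{c\text{ not used by }\phi}\Big(1-\sum_{i:\ c\in P(\phi(x_i))}g_i\Big).
\end{equation}
Indeed, each used color must ring at a prescribed moment, and each unused color must miss the gaps in which it would have been taken. This calculation needs only that the gaps occupy disjoint time intervals, so it also applies to the variants of the process used below.

Exactly $\deg_F(x)-1$ gaps are located at $x$, whatever the order of the edges. Hence \emph{$\pi_F$ does not depend on that order}, and it is symmetric in the gaps located at any one vertex. This is the rearrangement of blocks from \cite{kmw}.

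With a \emph{free start}, the first color also rings at a uniform time, and the process begins then. Summed over darts, its successful outcomes have measure $\mu_F$. For $p\in V(F)$, let $\nu_{F,p}$ be the part of $\mu_F$ in which no color of $P(\phi(p))$ rings after the last step. It has density
\begin{equation}\label{eq:nu}
\int_0^{1-\tau}\rho(\phi,g,g^*)\dd g^*,
\end{equation}
where $g^*$ is an extra gap located at $p$.

We \emph{restrict} a trace to a subtree $K$ by keeping $\phi|_K$ and any fixed choice of $\deg_K(x)-1$ gaps at each $x\in V(K)$. The restriction of a measure means its image under this map.

\begin{obs}[Restriction]\label{obs:res}
Let $K\subseteq F$ be a subtree with at least one edge, and let $p\in V(K)$. The restrictions of $\pi_F$, $\mu_F$, and $\nu_{F,p}$ are at most $\pi_K$, $\mu_K$, and $\nu_{K,p}$, respectively. If $e(K)\le k/10$, then
\begin{equation}\label{eq:nubound}
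\nu_{K,p}\le\frac{\pi_K}{\deg(\phi(p))-e(K)}.
\end{equation}
\end{obs}

\begin{proof}
Embed $K$ first. For $\nu$, fix $g^*$, pause for time $g^*$ after embedding $K$, and require that no color of $P(\phi(p))$ rings during the pause. The last claim follows by integrating $\rho(\phi,g,g^*)\le\rho(\phi,g)(1-g^*)^{\deg(\phi(p))-e(K)}$.
\end{proof}

Condition on the edges taken and their times up to time $t$. The unused colors then have independent ringing times, each uniform on a set containing $(t,1)$. So, while the process waits at $v$,
\begin{equation}\label{eq:rate}
\text{each unused color of $P(v)$ rings at a rate between $1$ and $1/(1-t)$.}
\end{equation}
If we instead observe all rings, each color that has not yet rung has rate exactly $1/(1-t)$.

\begin{obs}[Small trees]\label{obs:small}
Let $F$ have $j\le k/10$ edges and put $\eta:=6(j+L)/k$. From any dart, the process finishes by time $\eta$ except with negligible probability. Given the trace so far, a step from $v$ is made by time $\eta$ and uses a prescribed edge with probability at most $1/((1-\eta)(\deg(v)-j))$.
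\end{obs}

\begin{proof}
By \eqref{eq:rate}, steps are made at rate at least $\deg(v)-j\ge k/3$. The first claim follows by comparison with a Poisson variable of mean $2(j+L)$. For the second, compare the rate of the prescribed edge with the total rate.
\end{proof}

For trees with $o(k)$ edges we discard the negligible exception without further comment, and use the bound $(1+o(1))/\deg(v)=O(1/k)$ for each prescribed step.

Here is the plan. Rerooting shows that each edge after the first loses measure at most $N$, so $\mu_T$ has total mass at least $D-(k-1)N$. We must then deal with \emph{collisions}, meaning pairs of vertices of $T$ with the same image. There are three kinds.
\begin{itemize}
\item Nearby pairs in which one vertex has few descendants may produce a collision with constant probability. We prevent these collisions by skipping the offending colors, which costs at most $(0.98+o(1))N$.
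\item For the other nearby pairs, we cut the tree between the two vertices and use the conditional independence of the two sides.
\item A distant collision gives a long closed walk, and we show that these are rare.
\end{itemize}

\subsection{Trees}

Let $T$ be a tree with $k$ edges, rooted at a leaf. Let $T(u)$ be the set of descendants of $u$, including $u$, and put $m:=\lfloor k^{0.99}\rfloor$.

\begin{defn}[Trunk and triples]
A vertex $u$ is \emph{light} if $|T(u)|\le m$. The other vertices form a subtree, the \emph{trunk}. Fix an order $\prec$ of $V(T)$ along which $|T(u)|$ is nonincreasing. An \emph{$\ell$-triple} is a triple $(x,u,u')$ in which $u$ is light, $x\in T(u)$, $u'\prec u$, and $\dist_T(u,u')=\ell$. Let $M(T)$ be the number of $4$-triples.
\end{defn}

In this order ancestors precede descendants, and the trunk comes first. The trunk contains the edge at the root and has $O(k^{0.01})$ leaves. In any tree, the number of vertices at a given distance from a given vertex is at most the number of leaves. Hence a ball of bounded radius in $T$ contains $O(k^{0.01})$ trunk vertices.

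\begin{prop}\label{prop:tree}
For each $\ell$ there are at most $(k+1)^2$ $\ell$-triples. If $T$ has $n_4$ paths of length four, then
\[
M(T)\le\binom{k+1}2\qquad\text{and}\qquad M(T)=O\big(k\sqrt{n_4}+k^{1.99}\big).
\]
\end{prop}

\begin{proof}
In an $\ell$-triple, $u$ is the vertex at distance $\ell$ from $u'$ on the path from $u'$ to $x$. This gives the first claim.

A path of length four with ends $y,y'$ contributes at most $\min(|T(y)|,|T(y')|)$ to $M(T)$. Name its ends so that $y$ is no deeper than $y'$, and assign to it the pairs $\{y,x\}$ with $x\in T(y')$. Such a pair determines the path. Indeed, either its members are at distance four, or $y$ is the shallower member and $y'$ lies four steps from $y$ towards $x$. Thus $M(T)\le\binom{k+1}2$.

Finally, $M(T)\le\sum_{i\le m}M_i$, where $M_i\le n_4$ counts the paths of length four in the subtree $\{u:|T(u)|\ge i\}$. This subtree has $O(k/i)$ leaves, so only $O(k/i)$ of its vertices lie within distance three of its branch vertices. A path with no interior branch vertex is determined by its first directed edge. So $M_i=O(k^2/i^2+k)$, and summing gives the last bound.
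\end{proof}

\subsection{Hypercubes and Closed Walks}

In this subsection $W=x_0\cdots x_\ell$ is a path with $\ell\le k$, and $v_i:=\phi(x_i)$. A trace of $W$ is \emph{closed} if $v_0=v_\ell$, in which case each coordinate is used an even number of times. A vertex of $G$ is \emph{high} if its degree is at least $kL^2$.

\begin{lem}\label{lem:closed}
For $0<t<1$ we have $\pi_W(\text{closed},\ \tau\le t)\le Dt^{\ell/2}$. Consequently, for $\ell\le k/10$,
\begin{equation}\label{eq:closed}
\pi_W(\text{closed})\le D\big(6(\ell+L)/k\big)^{\ell/2}+k^{-\omega(1)}N,
\end{equation}
which is $k^{1-\ell/2+o(1)}N$ when $\ell$ is bounded.
\end{lem}

\begin{proof}
Run the process from $x_0x_1$, observing all rings. At time $s<t$, let $H$ be the current distance from $v_0$, and let $J$ count the edges so far that increased this distance. Put $f(s):=(t-s)/(1-s)$ and $X_s:=f(s)^Ht^{-J}$, so that $X_0=1$.

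A step away from $v_0$ multiplies $X_s$ by $f(s)/t\le1$. Steps towards $v_0$ occur at rate at most $H/(1-s)$, and each increases $f^H$ by $f^{H-1}(1-f)$. Since $f'=-(1-f)/(1-s)$, the process $X_s$, stopped at the last step, is a nonnegative supermartingale. On a closed trace its final value is $t^{-\ell/2}$. This proves the first claim, and Observation~\ref{obs:small} gives the second.
\end{proof}

\begin{lem}\label{lem:speed}
Outside a set of negligible $\pi_W$-measure, each subpath with $i$ edges has duration at most $6(i+L)/k$ if $i\le k/10$, and at least $i/(10^3kL)$ if $i\ge L^2$.
\end{lem}

\begin{proof}
By Observation~\ref{obs:res} we may treat each subpath separately. The upper bound is Observation~\ref{obs:small}.

Suppose that $L+1$ consecutive vertices $v_j$ have degree at least $100k$. In the orientation of Lemma~\ref{lem:min}(b), at least half of the $L$ edges between them point the same way along the path. Run the process on this subpath in that direction. A step from a vertex of degree at least $100k$ follows an out-edge with conditional probability at most $1/64$. So this event has measure at most $2D\cdot2^L64^{1-L/2}$, which is negligible.

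We may therefore assume that a subpath with $i\ge L^2$ edges has at least $i/(2L)$ interior vertices whose images have degree below $100k$. Before time $1/2$, steps from such vertices occur at rate at most $200k$. Their number by time $i/(10^3kL)$ is dominated by a Poisson variable of mean $i/(5L)\ge L/5$, which reaches $i/(2L)$ with negligible probability.
\end{proof}

Lemma~\ref{lem:closed} says little about walks that use nearly all of the available time. The next lemma handles these.

\begin{lem}\label{lem:long}
Let $\ell>k/10$. Outside a set of negligible $\mu_W$-measure, every closed trace satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item $\tau\ge1-L/k$.
\item $\deg(v_0)>k^2$.
\item At most $2L^2$ indices $i\le k^{0.4}$ have $v_i$ high, and likewise at the other end of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:closed} with $t=1-L/k$.

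\medskip\noindent\textit{Part (b).} Give every color a uniform time. We must bound the expected number of darts from which a free start yields a closed trace with $\deg(v_0)\le k^2$. Regard time as the circle $\mathbb R/\mathbb Z$. Such a trace gives a position $v(t)$ at each time, with the walk resting at $v_0$ between its last and first steps.

Put $\beta:=1/100$. A \emph{walker} is specified by a starting vertex, a starting time in $\beta\mathbb Z/\mathbb Z$, a direction of time, and integers $0\le i<\ell$ and $0\le r\le k^2$. For one turn of the circle it crosses each edge at its current vertex whose color rings, with two exceptions: after its $i$th step it ignores $r$ such rings, and after $\ell$ steps it stops. There are $O(k^3N)$ walkers. For every starting time and direction, each trace under consideration is followed by some walker, and this walker determines the trace.

Observe all rings from the walker's starting time on. Suppose that at each moment of an interval in the first two thirds of its turn, at most $k$ edges at its position are designated, depending only on the past. The number $Y$ of steps along designated edges has integrated rate $\Lambda\le3k$. The supermartingale $\exp(\xi Y-(e^\xi-1)\Lambda)$, with $\xi=k^{-1/3}/6$, shows that
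\begin{equation}\label{eq:comp}
Y\le\Lambda+k^{2/3}
\end{equation}
except with negligible probability. We use $O(1)$ such estimates per walker, so it suffices to derive a contradiction when all of them hold for the walkers following our trace.

Pair the $\ell$ steps so that partners have the same coordinate. Let $\lambda\le1/2$ denote the distance on the circle between the two times of a pair. We show first that most pairs are nearly antipodal, and then that few are.

Fix an arc $I=[s,s+\beta)$ with $s\in\beta\mathbb Z$, and put $y:=v(s+1/2)$. Take the forward and backward walkers starting from $y$ at time $s+1/2$, and during $I$ designate the edges leading towards $y$. Each step in $I$ goes towards $y$ for exactly one of the two walkers. For almost every $t\in I$, each color has yet to ring for exactly one of them, and its rate for that walker is at most $1/(1/2-\beta)$. At most $\dist(v(t),y)$ edges at $v(t)$ lead towards $y$. Hence \eqref{eq:comp} bounds the number of steps in $I$ by
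\[
\frac1{1/2-\beta}\int_I\dist(v(t),y)\dd t+2k^{2/3}.
\]
The integrand is at most the number of pairs separated by the times $t$ and $s+1/2$. As $t$ goes round the circle, a given pair is so separated for total time at most $2\lambda+2\beta$. Summing over the arcs and rearranging gives
\[
\sum_{\text{pairs}}(1/2-\lambda)\le\beta\ell+o(k).
\]
Thus at most $\ell/5+o(k)$ pairs have $\lambda<1/2-5\beta$, and at least $0.6\ell-o(k)$ steps belong to pairs with $\lambda\ge1/2-5\beta$.

If such a step lies in $I$, its partner lies in $I':=[s-1/2-5\beta,\ s-1/2+6\beta)$. Take the forward walker starting at the beginning of $I'$, and during $I$ designate the edges whose coordinates it used in $I'$. By \eqref{eq:comp}, the number of such steps in $I$ is at most $3\beta$ times the number of steps in $I'$, plus $k^{2/3}$. The arcs $I'$ cover the circle eleven times, so there are at most $0.33\ell+o(k)$ such steps in all. This is the desired contradiction.

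\medskip\noindent\textit{Part (c).} By symmetry we treat the end $x_0$. Call an index $1\le i\le k^{0.4}$ \emph{outward} if $v_i$ is farther from $v_0$ than $v_{i-1}$ is. In the process from $x_0$, each of these steps fails to be outward with conditional probability $O(k^{-0.6})$. So, except with probability $O(k^{-0.2})^L$, fewer than $L$ indices are not outward.

Now run the process from $x_\ell$. For $L^2\le i\le k^{0.4}$, call the step from $v_i$ to $v_{i-1}$ \emph{lucky} if $v_i$ is high, $\dist(v_i,v_\ell)\le i$, the step goes towards $v_\ell$, and it is made by time $1-i/(10^3kL)$. By \eqref{eq:rate}, lucky steps have rate at most $10^3kL$, while the total rate at a high vertex is at least $kL^2-k$. A step from a high vertex is therefore lucky with conditional probability $O(1/L)$.

In a closed trace satisfying Lemma~\ref{lem:speed}, every outward $i$ in this range with $v_i$ high gives a lucky step. If the range has $2L$ indices with $v_i$ high, then at least $L$ of the first $2L$ corresponding steps are lucky. This has negligible probability $4^LO(1/L)^L$. Adding the indices $i<L^2$ proves (c).
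\end{proof}

By (b) and (c), a long closed walk begins at a high vertex and then meets few others for some time. This is unusual for any walk.

\begin{lem}\label{lem:isolated}
The $\pi_W$-measure of the traces in which $v_0$ is high and at most $b$ indices $i$ have $v_i$ high is at most $Db/\ell$.
\end{lem}

\begin{proof}
Fix a cyclic order of the colors. Send each dart $(v,w)$ to the dart leaving $w$ with the next color of $P(w)$. This is a permutation of the darts, and for a uniformly random cyclic order the greedy process on $W$ follows its orbits until it stops. Mark a dart if its tail is high and at most $b$ of the $\ell$ consecutive darts starting with it have high tails. Among any $\ell$ consecutive darts of an orbit at most $b$ are marked, as one sees by considering the first marked one. So at most $Db/\ell$ darts are marked.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

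Both of our results follow from the next statement. We keep the graph $G$ and the tree $T$ of Section~\ref{sec:prelim}.

\begin{thm}\label{thm:tech}
Fix $\varepsilon>0$. If $k$ is sufficiently large and $d\ge k-1+1.96\,M(T)/k^2+\varepsilon$, then $G$ has a rainbow copy of $T$.
\end{thm}

We describe the embedding algorithm, bound from below the measure of its successful outcomes, and then show that few of these outcomes have a collision.

\medskip\noindent\textbf{Algorithm Overview.}
Let $F\subseteq T$ be a subtree whose top vertex has exactly one child in $F$, with this child in the trunk. Let $A$ be a set of light vertices of $F$. The main case is $F=T$ with $A$ the set of all light vertices.

Run the greedy process on $F$ in the order $\prec$, with the following change when embedding a vertex $u\in A$. Let $b$ be the parent of $u$. An edge $\phi(b)y$ of $G$ is \emph{blocked} if there is a \emph{witness} $u'\in V(F)$ with
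\[
u'\prec u,\qquad 4\le\dist_T(u,u')\le1000,\qquad\phi(u')=y,\qquad\phi(a)\ne\phi(b),
\]
where $a$ is the neighbor of $u'$ on the path to $u$. When the color of a blocked edge $\phi(b)y$ rings, we do not use it for $u$. We attach to $b$ a \emph{dummy} leaf \emph{owned} by $u$, map the dummy to $y$, and wait again. The algorithm \emph{aborts} as soon as some vertex and its ancestors own $201$ dummies in total.

\medskip\noindent\textbf{Notation.}
A successful outcome is a \emph{run}. It is a trace of $F$ with its dummies attached, and being a run is a condition on the homomorphism alone. So runs carry the measures $\pi$ and $\mu$, summed over the possible numbers of dummies at the vertices. Let $Z(F,A)$ be their total $\mu$-measure.

For a vertex $x$ of $F$ after the first two, an \emph{$x$-run} is a partial outcome in which all vertices before $x$, and zero or more dummies owned by $x$, have been embedded. These also carry the measure $\nu$ of \eqref{eq:nu}, with $p$ the parent of $x$.

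In the next two lemmas, $K\subseteq F$ is a subtree containing a trunk edge. For $x$-runs we assume that $x$ is light and is the last vertex of $K$, and we omit $x$, but not its dummies, when forming traces.

\begin{lem}\label{lem:res}
Fix the number of dummies owned by each vertex of $K$, and let $K^+$ be $K$ with these dummies. For the runs, or the $x$-runs, with these numbers, the restriction of each of the measures above to $K^+$ is at most the corresponding measure $\pi_{K^+}$, $\mu_{K^+}$, or $\nu_{K^+,p}$.
\end{lem}

\begin{proof}
Embed $K^+$ greedily, ignoring blocking, and then the rest of the trunk of $F$. Then embed the remaining light vertices in the order $\prec$ by the algorithm, stopping before $x$ in the case of $x$-runs. This is well defined, because blocking at $u$ depends only on the images of vertices before $u$. Every run or $x$-run in question is an outcome of this process, with the same density \eqref{eq:rho}. Now argue as in Observation~\ref{obs:res}.
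\end{proof}

\begin{lem}\label{lem:skip}
Suppose that $K$ has $O(1)$ leaves and $O(m)$ vertices. Let $K^\circ$ be $K$, possibly with one specified dummy owned by a vertex of $K$, and let $E$ be a measurable set of traces of $K^\circ$. Consider the runs, or $x$-runs, whose restriction lies in $E$ and in which the vertices of $K$ own exactly $r$ further dummies. Their $\pi$-measure is at most
\[
O\big((|V(K)|/k)^r\big)\,\pi_{K^\circ}(E)+k^{-\omega(1)}N.
\]
For $x$-runs, their $\nu$-measure is at most $O(1/k)$ times this bound.
\end{lem}

\begin{proof}
The abort rule gives $r=O(1)$. Choose the owners $u_1,\dots,u_r$ of the further dummies, in at most $|V(K)|^r$ ways, and sum over their witnesses $u_1',\dots,u_r'$. Let $K_i$ be $K$ together with the paths from $u_j$ to $u_j'$ for $j\le i$. There are $O(1)$ vertices in $K_r$ outside $K$, and so $O(1)$ possibilities for the numbers of dummies they own. Apply Lemma~\ref{lem:res} to $K_r$, and then delete those dummies using Observation~\ref{obs:res}.

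We are left with the unmodified greedy process on a tree with $o(k)$ edges. Embed $K^\circ$ first. Then, for $i=1,\dots,r$, embed the new edges of $K_i$ followed by the $i$th dummy. We claim that the conditional probability that $u_i'$ witnesses this dummy, summed over $u_i'$, is $O(1/k)$.

There are $O(1)$ candidates $u_i'$ in $K_{i-1}$, since this tree has $O(1)$ leaves. Each prescribes the edge of the dummy, which has probability $O(1/k)$. For each of the at most $k$ other candidates, the edge $au_i'$ is new. This edge and the dummy must both reach a common neighbor of the distinct vertices $\phi(a)$ and $\phi(b)$. There are at most two common neighbors, so this has probability $O(k^{-2})$. The claim follows, and with it the first bound. For the second, use \eqref{eq:nubound} after restricting.
\end{proof}

\medskip\noindent\textbf{The Algorithm Often Succeeds.}

\begin{prop}\label{prop:mass}
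We have $Z(F,A)\ge D-(e(F)-1)N-\big(1.96\,M(T)/k^2+o(1)\big)N$.
\end{prop}

\begin{proof}
Use a free start from every dart. The total measure $D$ is divided among runs, aborts, and failures. The measure of failure while waiting for $x$ is the $\nu$-measure of the $x$-runs that have not aborted. For light $x$, let $K_x$ be the path going up from $x$ until it has traversed one trunk edge. It has at most $m+2$ vertices.

\medskip\noindent\textit{Aborts.} By Lemma~\ref{lem:skip} with $K=K_x$ and $r=201$, aborting at $x$ has measure $O(k^{-2.01}D)$. The sum over $x$ is $o(N)$.

\medskip\noindent\textit{Failures at $x$ when neither $x$ nor its ancestors own a dummy.} Let $p$ be the parent of $x$. For $v\in V(G)$, consider the following process, in which all colors have uniform times. Put $\phi(p)=v$ at time $0$ and greedily embed the path from $p$ up to the top of $F$. Then embed the other vertices before $x$ in the order $\prec$ by the algorithm.

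The gaps of this process have the same locations as those of an $x$-run of the present kind, together with one extra gap at $p$. By \eqref{eq:rho} and \eqref{eq:nu}, the $\nu$-measure of these $x$-runs with $\phi(p)=v$ is the probability of an event in this process, and so is at most $1$. These failures therefore have total measure at most $(e(F)-1)N$.

\medskip\noindent\textit{The other failures.} Each has a dummy whose owner $u$ is $x$ or an ancestor of $x$. With a witness $u'$, this gives an $\ell$-triple $(x,u,u')$, where $\ell$ is even and $4\le\ell\le1000$. Fix the triple and the dummy. Let $K$ be $K_x$ together with the path from $u$ to $u'$, let $K^\circ$ include the dummy, and let $E$ be the event that the dummy and $u'$ have the same image.

By \eqref{eq:closed} and Lemma~\ref{lem:skip}, the case of $r$ further dummies owned in $K$ has $\nu$-measure at most $k^{-\ell/2-0.01r+o(1)}N$. There are $O(k^2)$ triples by Proposition~\ref{prop:tree}, so the cases with $\ell\ge6$ or $r\ge1$ contribute $o(N)$. It remains to show that each $4$-triple contributes at most $(1.96+o(1))N/k^2$ when $r=0$.

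By Lemma~\ref{lem:res} and \eqref{eq:nubound}, this contribution is at most $(1+o(1))d^{-1}\int_E\theta_{\phi(p)}\dd\pi_{K^\circ}$. Write the path from $u$ to $u'$ as $u\,b\,z\,a\,u'$, and let $W$ be the path from $z$ to $p$, whose first edge is $zb$. Restrict to $W$, the dummy, $za$, and $au'$, and embed them in this order. Put $v=\phi(z)$ and $w=\phi(b)$. For distinct neighbors $w,w'$ of $v$, write $w\sim w'$ if $G$ contains the unique $4$-cycle of the hypercube through $w,v,w'$.

On $E$ the last three steps complete such a cycle. Given the trace of $W$, this has probability at most $(1+o(1))\kappa(v,w)/d^2$, where
\[
\kappa(v,w):=\frac1{\deg(w)}\sum_{w'\sim w}\theta_v\theta_{w'}.
\]
The marginal of $\pi_W$ on either end edge is at most the counting measure on darts. So Young's inequality gives
\begin{equation}\label{eq:young}
\int\kappa(v,w)\,\theta_{\phi(p)}\dd\pi_W\le\sum_{\text{darts }(v,w)}\Big(\tfrac23\kappa(v,w)^{3/2}+\tfrac13\theta_w^3\Big).
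\end{equation}
For fixed $v$ the relation $\sim$ is symmetric, and each $w$ has at most $\deg(w)$ partners. Therefore
\[
\sum_w\kappa(v,w)^{3/2}\le\sum_{w}\sum_{w'\sim w}\frac{(\theta_v\theta_{w'})^{3/2}}{\deg(w)}
\le\sum_{w}\sum_{w'\sim w}\frac{(\theta_v\theta_{w})^{3/2}}{\deg(w)}\le\sum_{w}(\theta_v\theta_{w})^{3/2}.
\]
The first step is Jensen's inequality, and the second uses $\theta_w\theta_{w'}^{3/2}+\theta_{w'}\theta_w^{3/2}\le\theta_w^{5/2}+\theta_{w'}^{5/2}$. By Lemma~\ref{lem:min}(c), the right side of \eqref{eq:young} is at most $1.96\,dN$. Multiplying by $(1+o(1))d^{-3}$ completes the proof.
\end{proof}

\medskip\noindent\textbf{Few Runs Have a Collision.}
From now on $A$ is the set of all light vertices and $Z:=Z(T,A)$. Runs are those of $(T,A)$ unless we say otherwise.

\begin{prop}\label{prop:trunk}
The runs with a collision between trunk vertices at distance at most $1000$ have $\mu$-measure $o(Z+N)$.
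\end{prop}

\begin{proof}
Colliding vertices are at even distance at least four, since $G$ is bipartite and $\phi$ is rainbow. Trunk vertices own no dummies, so by Lemma~\ref{lem:res} and \eqref{eq:closed}, a trunk path of bounded length $\ell$ is closed on a set of measure at most $k^{1-\ell/2+o(1)}N$. There are $O(k^{1.01})$ such paths, so those with $\ell\ge6$ contribute $o(N)$.

Let $W=u\,a\,z\,b\,u'$ be a trunk path, and let $B$ be the ball of radius $1001$ about $z$ in $T$. By double counting, only $O(k^{0.91})$ trunk vertices $z$ have $|B|>k^{0.1}$. Each is the middle of $O(k^{0.02})$ trunk paths of length four, so these paths contribute $k^{-0.07+o(1)}N$. Assume now that $|B|\le k^{0.1}$. It suffices to prove
\begin{equation}\label{eq:goal}
\mu(W\text{ closed})\le k^{-1.1+o(1)}(Z+N).
\end{equation}

\medskip\noindent\textit{Switching off skips near $z$.} Put $A':=A\setminus B$. A run in which no vertex of $B$ owns a dummy is also a run of $(T,A')$. By Lemma~\ref{lem:skip}, applied to subtrees of bounded size, the other runs with $W$ closed have measure at most $|B|k^{-2+o(1)}N$. So it suffices to prove \eqref{eq:goal} with the left side taken over runs of $(T,A')$.

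Conversely, a run of $(T,A')$ is a run of $(T,A)$ unless a vertex of $B$ collides with a vertex at distance at most $1000$ from it. There are at most $k|B|$ such pairs. By Lemma~\ref{lem:skip} and \eqref{eq:closed}, each collides on a set of measure at most $k^{-1+o(1)}N$. Hence
\begin{equation}\label{eq:Zprime}
Z(T,A')\le Z+k^{0.1+o(1)}N.
\end{equation}

\medskip\noindent\textit{Two independent sides.} Let $T_1\ni u$ and $T_2\ni u'$ be the components of $T$ minus the edge $az$, each with that edge added back. Give all colors uniform times. For a dart $(v,w)$, put $\phi(z)=v$ and $\phi(a)=w$. Starting when the color of $vw$ rings, embed $T_1$ with time running backwards and $T_2$ with time running forwards. On each side take first the edges of $W$, then the other trunk edges, and then the light vertices by the algorithm for $A'$.

No vertex of $A'$ has a possible witness on the other side or on the edge $az$. So, by \eqref{eq:rho} and after summing over darts, success on both sides gives the measure $\mu$ on runs of $(T,A')$. Success on side $i$ has measure $Z_i:=Z(T_i,A'\cap V(T_i))$.

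Let $U$ be the set of colors ringing no later than that of $vw$, and call $(v,U)$ the \emph{state}. The states carry a measure of total mass $D$. Given the state, the order of the colors outside $U$ is uniform. Independently, the order of $U$ is uniform subject to its last color lying in $P(v)$, and this color determines $w$. The homomorphisms on the two sides are therefore conditionally independent.

Let $p_1,p_2$ be the conditional probabilities of success. Considering whether $\max(p_1,p_2)\ge1/2$ shows that $\min(p_1,p_2)\le2p_1p_2+(1-p_1)(1-p_2)$. Integrating over states gives
\begin{equation}\label{eq:minp}
\int\min(p_1,p_2)\le3Z(T,A')+D-Z_1-Z_2\le3Z(T,A')+O(N).
\end{equation}
The last step applies Proposition~\ref{prop:mass} to $T_1$ and $T_2$, using $e(T_1)+e(T_2)=k+1$ and $D\ge(k-1)N$.

\medskip\noindent\textit{Closing the cycle.} If $W$ is closed, its image is a $4$-cycle $v\,w\,y\,w'$, and either side determines this cycle. Call the cycle \emph{balanced} if each of $P(v),P(w),P(w')$ has at least $k^{0.9}$ colors in $U$ and at least $k^{0.9}$ outside $U$.

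Given the state, side $1$ follows its half of a prescribed balanced cycle with probability $O(k^{-1.8})$, since its two edges are successive uniform choices. The same bound holds for side $2$. Indeed, give the colors outside $U$ fresh uniform times; by \eqref{eq:rho} its two gaps have density at most $((1-g_1)(1-g_2))^{k^{0.9}-2}$. We may condition on either side, so both sides succeed and close a balanced cycle with probability $O(k^{-1.8})\min(p_1,p_2)$. By \eqref{eq:Zprime} and \eqref{eq:minp}, this case satisfies \eqref{eq:goal}.

For unbalanced cycles we look only at the steps embedding $W$. The closed traces for which $vw$ rings within $3k^{-0.1}$ of $0$ or $1$ have measure at most $6k^{-0.1}\pi_W(\text{closed})\le k^{-1.1+o(1)}N$. The others have duration $O(L/k)$, apart from a negligible set. Given such a trace and its times, the unused colors are independent, and each rings before the trace with probability at least $2.5k^{-0.1}$, and likewise after it. As $\delta(G)\ge(k-1)/2$, Chernoff's bound shows that the cycle is unbalanced with negligible probability. This proves \eqref{eq:goal}.
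\end{proof}

\begin{prop}\label{prop:far}
The runs with a collision between vertices at distance more than $1000$ have $\mu$-measure $o(N)$.
\end{prop}

\begin{proof}
We restrict a run to a path $W\subseteq T$ by keeping the gaps of its edges, except for one fixed edge at its top vertex. The smallest subtree containing $W$ and the root edge owns at most $400$ dummies. So Lemma~\ref{lem:res} and Observation~\ref{obs:res} show that the restriction of $\mu$ to $W$ is at most $(k+2)^{400}\mu_W$.

For $1000<\ell\le k/10$ we have $(6(\ell+L)/k)^{\ell/2}\le k^{-500+o(1)}$. By \eqref{eq:closed}, collisions at these distances contribute $o(N)$. We may also discard the runs in which some path of $T$ violates Lemma~\ref{lem:speed} or~\ref{lem:long}. Let $\mathcal E$ be the set of remaining runs in which some path $W$ of length more than $k/10$ is closed. Lemma~\ref{lem:long}(a) gives $\mu(\mathcal E)\le(L/k)\pi(\mathcal E)$, so it suffices to show that
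\begin{equation}\label{eq:E}
\pi(\mathcal E)\le k^{-0.1+o(1)}D.
\end{equation}

We first locate $W$, to avoid a union bound over all paths. Fix a longest path $y_0\cdots y_h$ of $T$, where we may assume $h>k/10$, and put $q:=10^3L^2$. Let $T^*$ be the component containing $y_q$ after deleting the edge $y_qy_{q+1}$. Fix a subtree $S\subseteq T^*$ that contains $y_q$ and has $\min(|V(T^*)|,\lceil k^{0.1}\rceil)$ vertices. These choices do not depend on the run.

Take a run in $\mathcal E$ with its closed path $W$. The gaps of edges outside $W$ sum to at most $L/k$. By Lemma~\ref{lem:speed}, every path edge-disjoint from $W$ has at most $q$ edges. So $W$ contains $y_q\cdots y_{h-q}$. By the maximality of $h$, one end $u$ of $W$ lies in $T^*$ within distance $q$ of $y_q$. Each single gap is $O(L/k)$ by Lemma~\ref{lem:speed}, so the gaps of the edges of $T^*$ sum to $O(L^3/k)$.

\medskip\noindent\textit{Case 1: some $y\in V(S)$ has a high image.} Consider the path of length $\lfloor k^{0.4}/2\rfloor$ from $y$ towards $y_h$. Its vertices outside $S$ lie on $W$ within distance $k^{0.4}$ of $u$. By Lemma~\ref{lem:long}(c), only $O(k^{0.1})$ of its vertices have high images. Join this path to the nearest trunk edge and apply Lemma~\ref{lem:skip}, summed over $r$, followed by Observation~\ref{obs:res} and Lemma~\ref{lem:isolated}. For each $y$ this event has $\pi$-measure $O(k^{-0.3}D)$, and the sum over $y$ is $O(k^{-0.2}D)$.

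\medskip\noindent\textit{Case 2: no vertex of $S$ has a high image.} The image of $u$ is high by Lemma~\ref{lem:long}(b), so $S\ne T^*$ and $|V(S)|\ge k^{0.1}$. At least half of the edges of $S$ therefore have a gap of length $O(L^3k^{-1.1})$, located at a vertex whose image has degree below $kL^2$. For the greedy process on a two-edge path, such a gap has probability $O(L^5k^{-0.1})$, by a union bound over the colors at that vertex. Using Lemma~\ref{lem:skip} as before, each fixed edge of $S$ has such a gap on a set of $\pi$-measure at most $k^{-0.1+o(1)}D$. Markov's inequality gives the same bound for this case, and \eqref{eq:E} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Proposition~\ref{prop:mass} gives $Z\ge(\varepsilon-o(1))N$. Suppose that $G$ has no rainbow copy of $T$, so that every run has a collision. In a given run, choose a colliding pair $u'\prec u$ at minimum distance. The neighbors of $u$ and $u'$ on the path between them then have distinct images. If $u$ were light and the distance at most $1000$, the edge used for $u$ would have been blocked. Hence either both vertices lie in the trunk or their distance exceeds $1000$. Propositions~\ref{prop:trunk} and~\ref{prop:far} now give $Z=o(Z+N)$, a contradiction for large $k$.
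\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:sparse}]
For Theorem~\ref{thm:main}, enlarge the tree to have exactly $k$ edges. Proposition~\ref{prop:tree} gives $1.96\,M(T)/k^2\le0.98+o(1)$, so Theorem~\ref{thm:tech} applies with $d=k-1/100$ and $\varepsilon=1/200$.

For Theorem~\ref{thm:sparse}, we may assume $\varepsilon\le1$. Proposition~\ref{prop:tree} gives $M(T)/k^2=O(\sqrt\gamma)+o(1)$. For small $\gamma$, Theorem~\ref{thm:tech} thus applies with $d=k-1+\varepsilon$ and with $\varepsilon/2$ in place of $\varepsilon$. Finally, a tree with at most $\gamma k$ leaves has at most $\gamma k(k+1)/2\le\gamma k^2$ paths of length four.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

Using Theorem~\ref{thm:old} for $k<k_0$ and Theorem~\ref{thm:main} otherwise, we obtain an absolute constant $C$ such that average degree $k+C$ suffices for every $k$ and every $k$-edge tree. We have not optimized the constant $1/100$ or estimated $k_0$.

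For large $k$, two losses separate our results from Conjecture~\ref{conj}. The first is the term $1.96\,M(T)/k^2$, which arises because a skipped color is thrown away. It can be of constant order, for example for a spider whose legs have length two.

\begin{quest}
Does average degree $k-1+o(1)$ force a rainbow copy of every $k$-edge tree in a properly edge-colored subgraph of a hypercube?
\end{quest}

The second loss is the error $o(N)$ in Propositions~\ref{prop:mass}, \ref{prop:trunk}, and~\ref{prop:far}. A graph exceeding the conjectured bound may have $D-(k-1)N$ bounded while $N$ is arbitrarily large. An exact proof along these lines would need to bound each error by a multiple of the successful measure, rather than by a multiple of $N$.

\end{document}
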